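\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma1}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CN}{{\mathcal N}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Dg}{\operatorname{Dg}}
\newcommand{\At}{\operatorname{At}}

\title[Poisson structures without zeros]{Poisson structures without zeros\\ on projective spaces in positive characteristic}
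\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bondal's conjecture on the degeneracy loci of Poisson Fano varieties
is shown to be false in every positive characteristic, already for
quadratic brackets on projective spaces. For each prime $p$ and each $k$
we give a bracket whose rank exceeds $2k$ at every point. We also give,
for each $p$, a bracket with a finite nonempty set of zeros.
The conjecture over the complex numbers is not settled here.
\end{abstract}

\maketitle

\section*{Introduction}

Poisson structures on complex projective varieties tend to degenerate
much more than arbitrary bivector fields. Let $\Dg_{2k}(\pi)$
be the locus where a bivector field $\pi$ on an $n$-fold $X$ has rank
at most $2k$. Its expected codimension is $\binom{n-2k}{2}$,
so for small $k$ one would expect it to be empty. In his study of
noncommutative deformations of projective spaces, Bondal \cite{Bon}
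conjectured that if $X$ is Fano and $\pi$ is Poisson, then
\begin{equation}\label{bondal}
\dim\Dg_{2k}(\pi)\geq 2k+1\qquad\text{whenever}\quad 0\leq 2k<n.
\end{equation}
In particular, $\pi$ should vanish along a curve.

Polishchuk \cite{Po} deduced \eqref{bondal} from Bott's vanishing
theorem for the largest degeneracy locus of an odd-dimensional $X$.
Beauville \cite{Be} noted that the argument works whenever
$\pi$ has generic rank $2k+2$. He also suggested that the bound might
hold without the Fano hypothesis as soon as the locus is nonempty.
Gualtieri--Pym \cite{GP} proved the conjecture for fourfolds, and
Druel--Pereira--Pym--Touzet \cite{DPPT} for fivefolds.
All these results are in characteristic zero.

Both the Jacobi identity and the inequality \eqref{bondal} make sense
over any field. Bott's theorem has an algebraic proof by means of the
Atiyah class, valid in any characteristic. One may therefore ask whether
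\eqref{bondal} is a consequence of the Jacobi identity over every
field. We know of no earlier work on this question. The purpose of the
paper is to answer it negatively for all primes, in Bondal's original
setting of quadratic brackets on $\PP^n$. Over an algebraically closed
field of characteristic $p$ we obtain the following.

\begin{itemize}
\item If $p$ is odd and $p^{4k+2}$ divides $n+1$, then $\PP^n$ has a
Poisson structure with $\Dg_{2k}=\emptyset$ (Theorem~\ref{main} and
Corollary~\ref{multiples}). Thus $\PP^{p^2-1}$ has a nowhere
vanishing Poisson structure.
\item If $p$ is odd, then $\PP^{p^2-1}$ has a Poisson structure with
exactly $p$ zeros (Theorem~\ref{isolated}). So the bound also fails
for nonempty loci.
\item If $p=2$, then every $\PP^n$ has a Poisson structure all of
whose degeneracy loci have at least the expected codimension
(Theorem~\ref{two}). Hence \eqref{bondal} fails for all $n\geq3$.
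\end{itemize}

We stress that Bondal stated his conjecture over $\CC$, and that we
neither prove nor disprove it there. We do not claim that our
brackets lift to characteristic zero.

The brackets for odd $p$ are explicit. Let $q=p^a$ with $a$ even, and
let $\sigma$ be a symplectic form on $\FF_q$, viewed as a vector space
over $\FF_p$. Take variables $x_g$ indexed by $g\in\FF_q$, and set
\begin{equation}\label{explicit}
\{x_g,x_h\}=\sigma(g,h)\,x_gx_h+
\sum_{u\in\FF_q\setminus\{0\}}\frac{x_{g-u}\,x_{h+u}}{u}.
\end{equation}
Each of the two summands is built from commuting vector fields and
has zeros. The point is that they cannot degenerate simultaneously.
Regard a point of $\PP^{q-1}$ as an element $f$ of the group algebra
of the additive group of $\FF_q$. The second summand only moves $f$
inside the ideal it generates. If the rank at $f$ is small, the first
summand forces this ideal to be stable under many derivations.
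Such an ideal is large, and then the second summand has large rank.

Formula \eqref{explicit} has the same shape as the elliptic brackets of
Odesskii--Feigin \cite{OF}. Our examples also have relatives in
noncommutative geometry, where point modules play the part of zeros.
Regular algebras with only finitely many point modules are known among
graded Clifford algebras and their deformations \cite{VVW}, and
among cocycle twists of Sklyanin algebras by a finite group
\cite{Da}, \cite{CS}. The brackets for $p=2$ are analogous to the former.
The first summand of \eqref{explicit} is analogous to a cocycle twist,
with the finite group replaced by an infinitesimal one. No result of
these papers is used below.

The paper is arranged as follows. Section 1 contains two lemmas, on
compatible brackets and on ideals in group algebras. In Section 2 we
define a family of brackets containing \eqref{explicit}. Their rank is
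estimated in Section 3, which yields the main theorem. Section 4 treats
the example with isolated zeros, and Section 5 treats characteristic two.
In Section 6 we record the part of \eqref{bondal} that the Atiyah class
still gives in characteristic $p$.

\section{Preliminaries}

\subsection{Notation and conventions}

The base field $\kk$ is algebraically closed of characteristic $p>0$.
A {\em bracket}\/ on a commutative $\kk$-algebra is an alternating
biderivation. It is {\em Poisson}\/ if its Jacobiator vanishes.
The Jacobiator is a derivation in each argument, so its vanishing can
be checked on generators. Degeneracy loci are regarded as closed subsets.

The rank of a tensor $t\in E\otimes E$ is that of the corresponding
map $E^*\to E$. It is subadditive, it is even for alternating $t$,
and it does not increase when one applies $\lambda\otimes\lambda$
for a linear map $\lambda\colon E\to E'$. If $t$ is nondegenerate, then
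\begin{equation}\label{drop}
\rk\,(\lambda\otimes\lambda)(t)\geq\dim E-2\dim\ker\lambda .
\end{equation}

\subsection{Quadratic brackets}

Let $V$ be a vector space with basis $e_g$ and coordinates $x_g$, and let
$\PP(V)$ be the space of lines in $V$. A bracket on $\kk[x_g]$ is
{\em quadratic}\/ if all the $\{x_g,x_h\}$ are quadratic forms. Such a
bracket preserves the subring of degree zero in each homogeneous
localization. So a quadratic Poisson bracket defines a Poisson
structure on $\PP(V)$. For $0\neq f\in V$ put
$$
\pi(f)=\sum_{g,h}\{x_g,x_h\}(f)\,e_g\otimes e_h\in V\otimes V.
$$
The differentials at $f$ of the functions of degree zero span
$(V/\kk f)^*$. Hence the rank of the structure at $[f]$ is the rank of the
image $\bar\pi(f)$ of $\pi(f)$ in $(V/\kk f)^{\otimes2}$.

The next lemma is standard.

\begin{lemma1}\label{jacobi}
Assume that $p$ is odd. Let $\partial_i$ be finitely many commuting
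derivations, $(c^{ij})$ a constant skew-symmetric matrix, and
$\{F,G\}=\sum c^{ij}\,\partial_iF\,\partial_jG$. Then $\{\ ,\ \}$ is
Poisson. If $\{\ ,\ \}'$ is a Poisson bracket preserved by all the
$\partial_i$, then $\{\ ,\ \}+\{\ ,\ \}'$ is Poisson.
\end{lemma1}

\begin{proof}
Let $\{\ ,\ \}'$ be any bracket preserved by the $\partial_i$. Then
\begin{multline*}
\{F,\{G,H\}'\}+\{F,\{G,H\}\}'=
\sum c^{ij}\Big(\partial_iF\,\{\partial_jG,H\}'
+\partial_iF\,\{G,\partial_jH\}'\\
+\partial_jH\,\{F,\partial_iG\}'
+\partial_iG\,\{F,\partial_jH\}'\Big).
\end{multline*}
Sum over the cyclic permutations of $F,G,H$. The first term cancels
the fourth, and the second cancels the third, so the cyclic sum is zero.
Since the $\partial_i$ commute, we may take $\{\ ,\ \}'=\{\ ,\ \}$.
The cyclic sum is then twice the Jacobiator, which gives the first
assertion. In general it is the mixed part of the Jacobiator of
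$\{\ ,\ \}+\{\ ,\ \}'$, which gives the second.
\end{proof}

\subsection{Ideals in a group algebra}\label{group-algebra}

Let $\Gamma$ be an $\FF_p$-vector space of dimension $a$, and let
$A=\kk[\Gamma]$ be its group algebra, with basis $e_g$ and product
$e_ge_h=e_{g+h}$. For a subset $c\subset\Gamma$ we denote by $\kk[c]$
the span of the $e_g$ with $g\in c$, and we put $\nu_c=\sum_{g\in c}e_g$.

The additive homomorphisms $\Gamma\to\kk$ form an $a$-dimensional
$\kk$-vector space $\ft$. Each $\theta\in\ft$ defines a derivation of $A$:
$$
D_\theta e_g=\theta(g)e_g .
$$

\begin{lemma1}\label{ideal}
Let $I\subset A$ be a nonzero ideal, let
$\fs=\{\theta\in\ft\mid D_\theta I\subset I\}$, and let $s=\dim\fs$.
There is a subgroup $\Delta\subset\Gamma$ of index $p^s$ such that
$\fs=\{\theta\mid\theta|_\Delta=0\}$, and $\nu_\Delta\in I$.
\end{lemma1}

\begin{proof}
Identify $\ft$ with $\kk^a$ by evaluation on a basis of $\Gamma$.
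Since $D_\theta^p=D_{\theta^p}$, the coordinatewise Frobenius maps $\fs$
into itself, and hence onto itself by comparison of dimensions.
It therefore fixes the reduced echelon basis $\theta_1,\dots,\theta_s$
of $\fs$. So the $\theta_i$ take values in $\FF_p$, and
$\Delta=\bigcap\ker\theta_i$ has the first two properties.

The common eigenspaces of $D_{\theta_1},\dots,D_{\theta_s}$ are the
spaces $\kk[c]$ for $c\in\Gamma/\Delta$. Thus $I$ is the sum of its
intersections with them. One of the intersections is nonzero, and after
multiplying by a suitable $e_g$ we find that $I\cap\kk[\Delta]\neq0$.
This is a representation of the $p$-group $\Delta$ in characteristic $p$,
so it has a nonzero invariant vector. The invariants of $\kk[\Delta]$
are the multiples of $\nu_\Delta$.
\end{proof}

\section{A family of quadratic brackets}

In Sections 2--4 the prime $p$ is odd and $a$ is positive and even.
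We fix a nondegenerate alternating form
$\sigma\colon\Gamma\times\Gamma\to\FF_p$, and write it as a nondegenerate
tensor $\sigma=\sum\sigma^{ij}\theta_i\otimes\theta_j$ in a basis
$\theta_i$ of $\ft$. Let $\varphi\colon\Gamma\to\kk$ be an odd function.
In the coordinates $x_g$ on $A$, define a quadratic bracket by
\begin{equation}\label{family}
\{x_g,x_h\}=\sigma(g,h)\,x_gx_h+
\sum_{u\in\Gamma}\varphi(u)\,x_{g-u}\,x_{h+u}.
\end{equation}

\begin{proposition}\label{poisson}
The bracket \eqref{family} is Poisson. Its value at $f\in A$ is
\begin{equation}\label{value}
\pi(f)=\sum_{i,j}\sigma^{ij}\,D_{\theta_i}f\otimes D_{\theta_j}f
+\sum_{u\in\Gamma}\varphi(u)\,e_uf\otimes e_{-u}f .
\end{equation}
\end{proposition}

\begin{proof}
Consider the derivations of $\kk[x_g]$ given by
$$
\partial_\theta x_g=\theta(g)x_g,\qquad T_ux_g=x_{g-u}.
$$
The $\partial_\theta$ commute with each other, and so do the $T_u$.
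The two summands of \eqref{family} define the brackets
$$
\sum\sigma^{ij}\,\partial_{\theta_i}F\,\partial_{\theta_j}G
\qquad\text{and}\qquad
\{F,G\}'=\sum\varphi(u)\,T_uF\,T_{-u}G .
$$
The coefficient matrix of the second is skew-symmetric because $\varphi$
is odd. So both are Poisson by Lemma~\ref{jacobi}. As $\theta$ is
additive, $\partial_\theta$ multiplies each monomial $x_{g-u}x_{h+u}$ by
$\theta(g)+\theta(h)$. This says that $\partial_\theta$ preserves
$\{\ ,\ \}'$, and the sum is Poisson by the same lemma.
Formula \eqref{value} holds because $x_g(e_uf)=x_{g-u}(f)$.
\end{proof}

We denote by $\pi_\varphi$ the resulting Poisson structure on
$\PP(A)=\PP^{p^a-1}$. For a subgroup $\Delta\subset\Gamma$ and a coset
$c\in\Gamma/\Delta$, put
$$
\varphi_\Delta(c)=\sum_{u\in c}\varphi(u).
$$
The bracket \eqref{explicit} corresponds to $\Gamma=\FF_q\subset\kk$,
with $\varphi(0)=0$ and $\varphi(u)=1/u$ for $u\neq0$. We need just one
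property of this function.

\begin{lemma}\label{reciprocal}
For this $\varphi$, every subgroup $\Delta\subset\FF_q$ and every coset
$c\neq\Delta$, we have $\varphi_\Delta(c)\neq0$.
\end{lemma}

\begin{proof}
Let $P(t)=\prod_{h\in\Delta}(t+h)$. For $u\in c$ we have
$\varphi_\Delta(c)=P'(u)/P(u)$. The polynomial $P$ is invariant under
translation by $\Delta$, hence so is $P'$. Therefore $P'(t)-P'(0)$ has
$|\Delta|$ distinct roots. Its degree is less than $|\Delta|$, so $P'$ is
the constant $P'(0)=\prod_{h\in\Delta\setminus\{0\}}h\neq0$.
\end{proof}

\section{The rank estimate}

\begin{proposition}\label{estimate}
Let $0\neq f\in A$, and let $s$ and $\Delta$ be attached to the ideal
$I=Af$ by Lemma~$\ref{ideal}$. Denote by $N$ the number of cosets
$c\neq\Delta$ with $\varphi_\Delta(c)\neq0$. Then
$$
\rk\bar\pi(f)\geq a-2s\qquad\text{and}\qquad
\rk\bar\pi(f)\geq N-2\lfloor s/2\rfloor .
$$
\end{proposition}

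\begin{proof}
By the Leibniz rule, $D_\theta I\subset I$ if and only if
$D_\theta f\in I$. Hence $\fs$ is the kernel of the linear map
\begin{equation}\label{normal}
\ft\longrightarrow A/I,\qquad\theta\longmapsto D_\theta f \bmod I .
\end{equation}
Project $\bar\pi(f)$ to $(A/I)^{\otimes2}$. The second sum in
\eqref{value} goes to zero, and the first becomes the image of $\sigma$
under \eqref{normal}. Now \eqref{drop} gives the first inequality.

For the second, choose a complement $\fc$ to $\fs$ in $\ft$. The map
\eqref{normal} is injective on $\fc$. So there is a linear map
$\lambda\colon A\to I$ which is the identity on $I$ and kills $D_\theta f$
for all $\theta\in\fc$. By Lemma~\ref{ideal}, $\nu_\Delta=bf$ for some
$b\in A$. The map $y\mapsto b\,\lambda(y)$ sends $f$ to $\nu_\Delta$, and
so it induces
$$
\mu\colon A/\kk f\longrightarrow A/\kk\nu_\Delta .
$$
Apply $\mu\otimes\mu$ to $\bar\pi(f)$. The first sum in \eqref{value}
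becomes the image of $\sigma$ under a linear map vanishing on $\fc$.
This is an alternating tensor of rank at most $s$, hence at most
$2\lfloor s/2\rfloor$. Further,
$b\,\lambda(e_uf)=e_u\nu_\Delta=\nu_{u+\Delta}$, so the second sum becomes
$$
\sum_{c\neq\Delta}\varphi_\Delta(c)\,\nu_c\otimes\nu_{-c}.
$$
The vectors $\nu_c$ with $c\neq\Delta$ are linearly independent modulo
$\nu_\Delta$. This tensor thus has rank $N$, and we conclude by
subadditivity of the rank.
\end{proof}

\begin{theorem}\label{main}
Let $p$ be odd, $a$ even and $q=p^a$. The Poisson structure
\eqref{explicit} has rank at least $a/2$ at every point of $\PP^{q-1}$.
In particular, its degeneracy locus $\Dg_{2k}$ is empty for $a=4k+2$.
\end{theorem}

\begin{proof}
Take any $f\neq0$. By Lemma~\ref{reciprocal} we have $N=p^s-1$ in
Proposition~\ref{estimate}. We claim that
$p^s-1-2\lfloor s/2\rfloor\geq2s$. For $s=0,1$ this is clear, and for
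$s\geq2$ it follows from $3^s\geq3s+1$. Consequently
$$
\rk\bar\pi(f)\geq\max(a-2s,\,2s)\geq a/2 .\qedhere
$$
\end{proof}

\begin{corollary}\label{multiples}
If $p$ is odd and $p^{4k+2}$ divides $n+1$, then $\PP^n$ has a quadratic
Poisson structure with $\Dg_{2k}=\emptyset$.
\end{corollary}

\begin{proof}
Let $a=4k+2$ and $V=A^{\oplus m}$, where $n+1=mp^a$. Use the bracket
\eqref{explicit} on each summand, and let the coordinates of different
summands Poisson commute. If $f=(f_1,\dots,f_m)$ and $f_i\neq0$, then the
projection $V/\kk f\to A/\kk f_i$ takes $\bar\pi(f)$ to $\bar\pi(f_i)$.
The latter has rank greater than $2k$.
\end{proof}

\section{An example with isolated zeros}

We now let the conclusion of Lemma~\ref{reciprocal} fail for exactly one
subgroup. Take $\Gamma=\FF_p^2$ and $L=\FF_p\times\{0\}$. Let $\Phi$ be the
vector space of odd functions $\varphi$ with $\varphi_L=0$.

\begin{lemma}\label{general}
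A general $\varphi\in\Phi$ has the following properties:

$(i)$ $\varphi_\Delta(c)\neq0$ for every subgroup $\Delta\neq L$ and
every coset $c\neq\Delta$.

$(ii)$ $\sum_{x\in\FF_p}x\,\varphi(x,1)\neq0$.
\end{lemma}

\begin{proof}
There are finitely many conditions, each requiring a linear form on
$\Phi$ to be nonzero. So it is enough to satisfy them one at a time.
Let $\delta_u$ be the indicator function of $u$, and put
$\psi_u=\delta_u-\delta_{-u}$. Then $\psi_u\in\Phi$ for $u\in L$, and
$\psi_u-\psi_v\in\Phi$ for $u-v\in L$.

If $\Delta\neq L$ is a line, then $c$ meets $L$ in a single point $u\neq0$,
and we take $\psi_u$. If $\Delta=0$ and $c=\{u\}$, we take $\psi_u$ when
$u\in L$, and $\psi_u-\psi_{u+(1,0)}$ otherwise. For $(ii)$ we take
$\psi_{(1,1)}-\psi_{(0,1)}$. In each case the linear form has value $1$.
\end{proof}

\begin{theorem}\label{isolated}
For $\varphi$ as in Lemma~$\ref{general}$, the zeros of $\pi_\varphi$ on
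$\PP^{p^2-1}$ are precisely the $p$ points $[\nu_c]$, $c\in\Gamma/L$.
\end{theorem}

\begin{proof}
Write $\sigma=\theta\otimes\theta'-\theta'\otimes\theta$, where
$\theta|_L=0$. The vector $\nu_c$ is an eigenvector of $D_\theta$, so at
$f=\nu_c$ the first sum in \eqref{value} vanishes modulo $f$. The second
sum equals $\sum_{d}\varphi_L(d)\,\nu_{c+d}\otimes\nu_{c-d}=0$. Hence the
listed points are zeros.

Conversely, suppose that $\bar\pi(f)=0$, and use the notation of
Proposition~\ref{estimate}. The first inequality there excludes $s=0$.
If $s=2$, then $N=p^2-1>2$ by property $(i)$. If $s=1$ and $\Delta\neq L$,
then $N=p-1>0$. Both cases contradict the second inequality. Thus
$\Delta=L$, which means that $D_\theta f\in I$ and $D_{\theta'}f\notin I$.

The image of $\bar\pi(f)$ in $(A/\kk f)\otimes(A/I)$ is then
$D_\theta f\otimes D_{\theta'}f$. Its vanishing gives $D_\theta f\in\kk f$.
So the first sum in \eqref{value} is zero modulo $f$, and $f=e_gf_0$ with
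$f_0\in\kk[L]$. Multiplying both tensor factors by $e_{-g}$, we get
$$
\sum_u\varphi(u)\,e_uf_0\otimes e_{-u}f_0=0
\quad\text{in}\quad(A/\kk f_0)^{\otimes2}.
$$
We have $A/\kk f_0=(\kk[L]/\kk f_0)\oplus\bigoplus_{c\neq L}\kk[c]$.
Take the component of this equation in $\kk[c]\otimes\kk[-c]$ for
$c=\FF_p\times\{1\}$. After multiplication by
$e_{(0,-1)}\otimes e_{(0,1)}$ it reads
$$
w(z)\,(f_0\otimes f_0)=0,\qquad\text{where}\quad
w(z)=\sum_{x=0}^{p-1}\varphi(x,1)z^x,\quad
z=e_{(1,0)}\otimes e_{(-1,0)} .
$$
Here $w(1)=\varphi_L(c)=0$, and $w'(1)\neq0$ by property $(ii)$. Since
$z-1$ is nilpotent in $\kk[L]\otimes\kk[L]$, the element $w(z)$ is the
product of $z-1$ and a unit. Therefore
$e_{(1,0)}f_0\otimes e_{(-1,0)}f_0=f_0\otimes f_0$. It follows that $f_0$
is an eigenvector of the unipotent operator $e_{(1,0)}$. So $f_0$ is
$L$-invariant, and $f$ is proportional to $\nu_{g+L}$.
\end{proof}

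\section{Characteristic two}

For $p=2$ the construction is simpler, because the squares of linear
forms are quadratic and are killed by all derivations.

\begin{theorem}\label{two}
Let $p=2$ and $n\geq1$. There is a quadratic Poisson structure $\pi$ on
$\PP^n$ such that, for all $0\leq2k<n$,
$$
\dim\Dg_{2k}(\pi)\leq n-\binom{n-2k}{2},
$$
the locus being empty when the right-hand side is negative.
In particular, \eqref{bondal} fails for $k=0$ and every $n\geq3$.
\end{theorem}

\begin{proof}
Let $V=\kk^{n+1}$. For a collection $M=(M^0,\dots,M^n)$ of alternating
matrices of size $n+1$, put
$$
\{x_i,x_j\}=\sum_{l=0}^{n}M^l_{ij}\,x_l^2 .
$$
As $\{x_i,x_l^2\}=0$, each term of the Jacobi identity on generators
vanishes. So we obtain a Poisson structure $\pi_M$ for every $M$.

For fixed $f\neq0$, the linear map sending $M$ to $\bar\pi_M(f)$ is onto
the space of alternating tensors on $V/\kk f$, since some $x_l(f)^2$ is
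nonzero. In that space the tensors of rank at most $2k$ have codimension
$\binom{n-2k}{2}$. Hence the closed set
$$
\{(M,[f])\mid\rk\bar\pi_M(f)\leq2k\}
$$
has the same codimension in the product of the space of all $M$ with
$\PP^n$. Its fibre over a general $M$ satisfies the asserted bound.
There are finitely many $k$, so one $M$ serves for all of them.
\end{proof}

\begin{remark}
For fixed $k$ and large $n$, the theorem gives $\Dg_{2k}=\emptyset$.
For $n=3$ the zero locus is finite. It is nonempty, because
$c_3(\wedge^2\CT_{\PP^3})=20$.
\end{remark}

\section{What the Atiyah class still gives}

The argument of Polishchuk \cite{Po} and Beauville \cite{Be}, based on
Bott's theorem \cite{Bott}, remains valid when $p$ does not divide the
anticanonical degree. We reproduce it to show where the characteristic
enters.

\begin{proposition}\label{bott}
Let $X$ be a smooth projective $n$-fold with $p\nmid(-K_X)^n$, and let
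$\pi$ be a Poisson structure on $X$ of generic rank $2j>0$. Then
$\dim\Dg_{2j-2}(\pi)\geq2j-1$.
\end{proposition}

\begin{proof}
Put $W=\Dg_{2j-2}(\pi)$, $U=X\setminus W$ and $r=n-2j$. On $U$ the
Hamiltonian vector fields span an involutive subbundle
$\CF\subset\CT_U$ of rank $2j$. It is symplectic, so the Pfaffian
trivializes $\det\CF$. Hence $\CN=\CT_U/\CF$ has rank $r$ and determinant
$\omega_U^{-1}$. The Lie bracket defines a partial connection on $\CN$
along $\CF$, and therefore one on $\omega_U^{-1}$. This means that the
Atiyah class
$$
\alpha=\At(\omega_X^{-1})\in H^1(X,\Omega^1_X)
$$
maps to zero in $H^1(U,\CF^*)$. So $\alpha|_U$ comes from $H^1(U,\CN^*)$,
and $\alpha^{r+1}|_U=0$.

Suppose that $W$ is empty or has dimension at most $2j-2$. Its codimension
is then at least $r+2$, so $H^{r+1}_W(X,\Omega_X^{r+1})=0$. The restriction
of $H^{r+1}(X,\Omega^{r+1}_X)$ to $U$ is thus injective, and
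$\alpha^{r+1}=0$. Since $r+1\leq n$, we get $\alpha^n=0$. But the trace of
$\alpha^n$ is, up to sign, the image of $(-K_X)^n$ in $\kk$, which is
nonzero.
\end{proof}

\begin{corollary}
The inequalities \eqref{bondal} hold for all Poisson structures on $\PP^3$
if and only if $p\neq2$.
\end{corollary}

\begin{proof}
Only the case $k=0$, $\pi\neq0$ needs checking. Since
$(-K_{\PP^3})^3=64$, it follows from Proposition~\ref{bott} for odd $p$.
It fails for $p=2$ by Theorem~\ref{two}.
\end{proof}

\begin{remark}
For fixed $n$, the Poisson structures on $\PP^n$ violating \eqref{bondal}
form a constructible subset of a scheme of finite type over $\mathbb Z$.
So the conjecture for $\PP^n_\CC$ is equivalent to the validity of
\eqref{bondal} on $\PP^n$ for all sufficiently large $p$. By
Theorem~\ref{main}, the lower bound on $p$ cannot be independent of $n$.
All our examples for odd $p$ have $p^2\mid n+1$. We do not know whether
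there are any with $p$ odd and prime to $n+1$.
\end{remark}

\begin{thebibliography}{MMMM}

\bibitem[Be]{Be} Beauville, A.: {\em Holomorphic symplectic geometry:
a problem list}, In: Complex and differential geometry, Springer Proc.
Math., 8, Springer, Heidelberg, 2011, 49--63.

\bibitem[Bon]{Bon} Bondal, A.: {\em Non-commutative deformations and
Poisson brackets on projective spaces}, preprint MPI/93-67,
Max-Planck-Institut f\"ur Mathematik, 1993.

\bibitem[Bott]{Bott} Bott, R.: {\em On a topological obstruction to
integrability}, Proc. Sympos. Pure Math. {\bf 16} (1970), 127--131.

\bibitem[CS]{CS} Chirvasitu, A., Smith, S. P.: {\em Exotic elliptic
algebras of dimension $4$}, Adv. Math. {\bf 309} (2017), 558--623.

\bibitem[Da]{Da} Davies, A.: {\em Cocycle twists of $4$-dimensional
Sklyanin algebras}, J. Algebra {\bf 457} (2016), 323--360.

\bibitem[DPPT]{DPPT} Druel, S., Pereira, J. V., Pym, B., Touzet, F.:
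{\em Bondal's conjecture in dimension five}, arXiv:2606.03424.

\bibitem[GP]{GP} Gualtieri, M., Pym, B.: {\em Poisson modules and
degeneracy loci}, Proc. London Math. Soc. (3) {\bf 107} (2013), 627--654.

\bibitem[OF]{OF} Odesskii, A. V., Feigin, B. L.: {\em Sklyanin elliptic
algebras}, Funct. Anal. Appl. {\bf 23} (1989), 207--214.

\bibitem[Po]{Po} Polishchuk, A.: {\em Algebraic geometry of Poisson
brackets}, J. Math. Sci. (New York) {\bf 84} (1997), 1413--1444.

\bibitem[VVW]{VVW} Vancliff, M., Van Rompay, K., Willaert, L.:
{\em Some quantum $\PP^3$s with finitely many points}, Comm. Algebra
{\bf 26} (1998), 1193--1208.

\end{thebibliography}

\end{document}
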